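\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dphi}{\partial_{\varphi}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Fast growth of the number of holomorphic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that the number of holomorphic curves of a generic almost
  complex structure need not obey any prescribed bound in terms of the
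  area. On every closed symplectic manifold that contains a symplectic
  torus of Chern number zero, for example on every simply connected
  Calabi--Yau $6$-manifold, there is a non-empty open set of compatible
  structures in which the number of embedded holomorphic tori
  generically grows faster than any given function. Moreover, we prove
  that in dimension four exactly three of Taubes's eight types of tori
  occur, and that every structure with a torus of type $(+,0)$ belongs
  to this open set.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{intro}}

Gromov--Witten invariants count holomorphic curves with signs and
weights. In a fixed genus they are expected to grow at most
exponentially with the symplectic area, see \cite[Conjecture 1]{zin14},
and see \cite{mcl26} for recent bounds in the projective case. One may
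ask whether the curves themselves obey such a bound once the almost
complex structure is generic. This is the counterpart of a classical
problem about periodic points of diffeomorphisms, which goes back to
Artin and Mazur \cite{arma65} and was solved in the negative by Kaloshin
\cite{kal00}. In this article we show that for holomorphic curves the
answer is negative too, and that it remains so if the exponential is
replaced by any other function.

Let $(M,\omega)$ be a closed symplectic manifold of dimension
$2m+2\geq4$. Let $\JJ$ be the space of compatible almost complex
structures with the $C^{\infty}$-topology. By a {\bf torus} of $J\in\JJ$
we mean an embedded $J$-holomorphic curve $C$ of genus one with
$\langle c_1(M),[C]\rangle=0$. Its normal Cauchy--Riemann operator has
index zero, and $C$ is {\bf non-degenerate} if this operator is
invertible. We write $N_J(E)$ for the number of non-degenerate tori of
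area at most $E$.

For generic $J$ these numbers are finite if $\dim M=4$ by work of Taubes
\cite{tau96}. The same holds on symplectic Calabi--Yau $6$-manifolds by
Wendl's super-rigidity theorem \cite{wen23}, see also \cite{dowa21}.
These proofs rest on compactness and give no rate of growth. The
\emph{genus} of a simple curve, on the other hand, is at most quadratic
in the area for every $J$, as Zhang \cite{zha26} has shown.

We call a torus {\bf elliptic} if its normal operator has a bounded
Floquet solution that satisfies certain non-degeneracy conditions, see
Definition \ref{def:elliptic}. Let $\EE\subset\JJ$ be the set of
structures that have an elliptic torus.

\begin{mainthm}
  Assume that $M$ contains an embedded symplectic $2$-torus on which
  $c_1(M)$ vanishes. Then $\EE$ is open and non-empty. For every
  function $F\colon(0,\infty)\to(0,\infty)$ there is a residual subset
  of $\EE$ whose elements satisfy
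  \[
  \limsup_{E\to\infty}\frac{N_J(E)}{F(E)}=\infty .
  \]
  Every $J\in\JJ$ that has a torus lies in the $C^0$-closure of $\EE$.
  It lies in the $C^{\infty}$-closure if it is integrable near that
  torus.
\end{mainthm}

The assumption holds for all simply connected $M$ of dimension at least
$6$ for which $c_1(M)$ is not a non-zero real multiple of $[\omega]$.
This includes the quintic threefold, see Section \ref{examples}. The
proof also shows that neither regularity of all simple curves nor
super-rigidity holds on an open and dense subset of $\JJ$, see
Corollary \ref{notopen}. We make no claim about curves of genus zero,
nor about structures outside $\EE$.

In dimension $4$ ellipticity can be read off from the data that enter
Taubes's Gromov invariant \cite{tau96}. The normal operator of a torus
can be twisted by each of the four real line bundles on it. Generically
the four operators are invertible, so that each of them has a sign. The
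torus is of {\bf type} $(\pm,k)$ if the untwisted operator has sign
$\pm$ and exactly $k$ of the other three have sign $-$. Taubes provides
weights for all eight types. The types $(+,0)$, $(-,0)$, and $(+,1)$
arise from periodic orbits of surface diffeomorphisms, cf.\
\cite{iopa99}. As far as we know, it had not been decided which of the
eight types exist, cf.\ the discussion in \cite{mcd97}. In
Theorem \ref{types} we prove that only these three do, and that type
$(+,0)$ is equivalent to ellipticity. As a consequence, fast growth is
generic in a full neighbourhood of the product structure on
$T^2\times S^2$, see Section \ref{product}.

The proof of the Theorem occupies Sections \ref{elliptic} and
\ref{circles}. An elliptic torus is surrounded by $3$-tori that are
foliated by holomorphic curves up to an error of high order. A small
perturbation removes the error and closes all the leaves. The idea of
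producing many periodic solutions from an invariant circle is taken from
area-preserving dynamics, see Gelfreich--Turaev \cite{getu10} and Asaoka
\cite{asa17}. The concluding Baire argument is Kaloshin's \cite{kal00}.
Resonances near elliptic curves in complex surfaces were discovered by
Arnol'd \cite{arn76}, and quasi-periodic $J$-holomorphic curves were
studied by Moser \cite{mos95}. Section \ref{four} uses the generating
pairs of Bers \cite{ber53}. The dichotomy found there is analogous to
the one between liquid and gaseous phases of periodic dimer models
\cite{kos06}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Elliptic tori\label{elliptic}}

\subsection{The normal operator\label{normal}}

We identify a torus $C$ of $J$ conformally with $T=\C/\Lambda$, with
coordinate $z=x+\rmi y$. We write $\partial=\partial/\partial z$ and
$\dbar=\partial/\partial\bar z$. The orthogonal complement of $TC$ is a
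complex bundle of degree zero and hence trivial. So a neighbourhood of
$C$ can be identified with a neighbourhood of $T\times\{0\}$ in
$T\times\C^m$ in such a way that $J=\rmi$ along $T\times\{0\}$.

At a point $(z,s)$ the graph of a small real linear map
$\zeta\mapsto p\zeta+q\bar\zeta$ is a $J$-complex line if and only if
$q+Q(z,s,p)=0$. Here $Q$ is smooth and $Q(z,0,p)=0$. Therefore the graph
of a $C^1$-small local function $s$ is $J$-holomorphic if and only if
\begin{equation}\label{graph}
  \dbar s+Q(z,s,\partial s)=0 .
\end{equation}
The linearization at $s=0$ is the {\bf normal operator}
\[
D=\dbar+A,\qquad A\colon T\to\End_{\R}(\C^m).
\]

We use two consequences of the similarity principle, see
\cite[Section 2.3]{mcsa12}. A solution of $Ds=0$ on a connected domain
that does not vanish identically has isolated zeros, and the same is
true for the formal adjoint. If $m=1$, each of these zeros has positive
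local degree.

We parametrize $\JJ$ by $Y\mapsto J(1+Y)(1-Y)^{-1}$, where $Y$ is a
field of symmetric endomorphisms with $YJ=-JY$ and $|Y|<1$. We call $Y$
the {\bf Cayley coordinate}.

\begin{lem}\label{prescribe}
  Let $V$ be a neighbourhood of $C$. For every smooth
  $B\colon T\to\End_{\R}(\C^m)$ there is a $J'\in\JJ$ that equals $J$
  along $C$ and outside $V$, and for which $C$ has normal operator
  $D+B$. One can take $J'$ arbitrarily $C^0$-close to $J$. If $B$ is
  $C^{\infty}$-small, one can take $J'$ to be $C^{\infty}$-close to $J$.
\end{lem}

\begin{proof}
  Let $Y$ vanish along $C$. Then the structure with Cayley coordinate
  $Y$ has normal operator $s\mapsto Ds+((\nabla_sY)\partial_x)^{\perp}$,
  where $\perp$ denotes the $\C^m$-component. Along $C$ the bundle map
  $Y\mapsto(Y\partial_x)^{\perp}$ is onto, so it has a smooth right
  inverse. This gives a field $Y$, linear in $s$ and in $B$, that
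  produces $D+B$. Multiply it by a cut-off function that equals $1$ near
  $C$. Shrinking the support of the cut-off gives the statement about
  the $C^0$-distance. Keeping the cut-off fixed gives the last
  statement.
\end{proof}

\subsection{Definition\label{definition}}

Let $P=T\times\R/2\pi\Z$, with coordinates $(z,\varphi)$. A number
$a\in\C$ determines a linear foliation of $P$, whose {\bf leaves} are
parametrized by
\[
\C\ni z\longmapsto\big(z,\varphi_0+2\re(\bar az)\big).
\]
Its holonomy is the character
$\chi_a(\lambda)=\exp\big(2\rmi\re(\bar a\lambda)\big)$ of $\Lambda$.
Every unitary character arises in this way. If $\chi_a$ has finite order
$q$, all leaves are tori that cover $T$ with degree $q$. Along the
leaves, $\dbar$ and $\partial$ become $\dbar+a\dphi$ and
$\partial+\bar a\dphi$. In particular, $D$ becomes
\[
D_a=D+a\dphi ,
\]
which acts on functions $S\colon P\to\C^m$.

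For $k\geq0$ let $H_k$ be the space of smooth functions of the form
\[
s_1(z)\cos k\varphi+s_2(z)\sin k\varphi .
\]
The operator $D_a$ preserves $H_k$. Its restriction is a real
Cauchy--Riemann operator on a trivial bundle over $T$, so it has index
zero. On $H_0$ it equals $D$. On $H_1$ it is complex linear with respect
to the complex structure $I=\dphi$.

\begin{defi}\label{def:elliptic}
  The operator $D$, and with it the torus $C$, is {\bf elliptic} if $D$
  is invertible and there exist $a\in\C$ and $S_1\in H_1$ with the
  following properties.
  \begin{itemize}
  \item[(E1)] The kernel of $D_a$ on $H_1$ is spanned over $\R$ by $S_1$
    and $\dphi S_1$.
  \item[(E2)] The vectors $S_1$ and $\dphi S_1$ are linearly independent
    over $\R$ at every point of $P$.
  \item[(E3)] The map $H_1\times\C\to H_1$,
    $(S,\delta)\mapsto D_aS+\delta\,\dphi S_1$, is onto.
  \end{itemize}
  We call $a$ a {\bf frequency} of $D$.
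\end{defi}

Here and below the word ``elliptic'' is used in this dynamical sense
only.

For any $S_1\in H_1$ with $D_aS_1=0$ we define real linear maps
$\Xi(z)\colon\C\to\C^m$, $z\in\C$, by
\[
\Xi(z)\rme^{\rmi\varphi_0}=S_1\big(z,\varphi_0+2\re(\bar az)\big).
\]
They satisfy
\begin{equation}\label{floquet}
  D(\Xi v)=0\quad\text{for all }v\in\C,\qquad
  \Xi(z+\lambda)=\Xi(z)\,\chi_a(\lambda).
\end{equation}
Condition (E2) says that all $\Xi(z)$ are injective. For a function
$w\colon\C\to\C$ we have
\begin{equation}\label{gauge}
  2D(\Xi w)=\Xi w_x+\rmi\,\Xi w_y .
\end{equation}

\subsection{Existence and stability\label{stability}}

Let $D$ be elliptic. With respect to $I$, kernel and cokernel of $D_a$
on $H_1$ are complex lines. By Lyapunov--Schmidt reduction there is a
complex valued smooth function $\Delta(a',D')$, defined near $(a,D)$,
that vanishes exactly when $D'_{a'}$ has a kernel on $H_1$. That kernel
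is then a complex line close to the one spanned by $S_1$. Condition (E3)
says that the real derivative of $\Delta$ with respect to $a'$ is
invertible. By the implicit function theorem every $D'$ near $D$ is
elliptic, with a frequency that depends smoothly on $D'$. This remains
true if the lattice $\Lambda$ varies slightly.

\begin{prop}\label{open}
  The set $\EE$ is open. If $J$ has a torus $C$, then $J$ lies in the
  $C^0$-closure of $\EE$. If $J$ is integrable near $C$, then it lies in
  the $C^{\infty}$-closure.
\end{prop}

\begin{proof}
  A non-degenerate torus persists under small changes of $J$, and its
  normal operator varies continuously. So $\EE$ is open by the preceding
  discussion.

  The constants $c$ for which $\dbar+c$ is not invertible on functions
  $T\to\C$ form a lattice $\Gamma$. Choose $c_1,\ldots,c_m\in\C$ such
  that $c_k,\,c_k+c_1\notin\Gamma$ for all $k$ and $c_k-c_1\notin\Gamma$
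  for $k\geq2$. We claim that
  \[
  D=\bigoplus_{k=1}^m(\dbar+c_k)
  \]
  is elliptic with frequency $a=\rmi c_1$. On the functions
  $\alpha\rme^{\rmi\varphi}+\beta\rme^{-\rmi\varphi}$ in the $k$-th
  summand, $D_a$ acts by $\dbar+c_k-c_1$ on $\alpha$ and by
  $\dbar+c_k+c_1$ on $\beta$. So kernel and cokernel both consist of the
  complex multiples of $S_1=(\rme^{\rmi\varphi},0,\ldots,0)$. This gives
  (E1)--(E3). The statement about the $C^0$-closure now follows from
  Lemma \ref{prescribe}.

  If $J$ is integrable near $C$, the normal operator is complex linear.
  An arbitrarily small complex linear perturbation turns it into the
  Dolbeault operator of a semistable bundle \cite{atbo83}. A semistable
  bundle of degree zero on $T$ is an iterated extension of line bundles
  of degree zero \cite{ati57}. Each of these is given by an operator
  $\dbar+c_k$. We perturb the $c_k$ so that they satisfy the conditions
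  above and are distinct modulo $\Gamma$. Then the extensions split, so
  the operator is elliptic. Apply Lemma \ref{prescribe} once more.
\end{proof}

\subsection{Removal of resonances\label{resonances}}

We need a Liouville theorem and a perturbation lemma.

\begin{lem}\label{liouville}
  Let $j(z)$, $z\in\C$, be a smooth and bounded family of complex
  structures on $\R^2$, and let $w\colon\C\to\R^2$ solve $w_x+jw_y=0$.
  Assume that $w=\ell v+\beta$, where $\ell\colon\C\to\R$ is linear,
  $v\in\R^2$, and $\beta$ and $\rmd\beta$ are bounded. Then $w$ is
  constant.
\end{lem}

\begin{proof}
  After a reflection all $j(z)$ induce the standard orientation. Then
  \[
  \det(w_x,w_y)=\det(w_x,jw_x)\geq c\,|\rmd w|^2
  \]
  for some $c>0$. The form $\rmd w^1\wedge\rmd w^2$ has the bounded
  primitive $(\beta^1v^2-\beta^2v^1)\,\rmd\ell+\beta^1\rmd\beta^2$. So
  the integral of $|\rmd w|^2$ over the disc of radius $R$ is $O(R)$.
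  The mean value of $\rmd w$ on that disc tends to $v\,\rmd\ell$. Hence
  $\ell v=0$, and $w$ is bounded.

  For a compactly supported function $f$, integration by parts in
  $\int f^2\,\rmd w^1\wedge\rmd w^2$ now gives
  $\int f^2|\rmd w|^2\leq\mathrm{const}\cdot\int|\rmd f|^2$. Logarithmic
  cut-off functions equal $1$ on any given disc and make the right hand
  side arbitrarily small.
\end{proof}

\begin{lem}\label{pairing}
  Let $W$ be a real subbundle of $T\times\C^m$, possibly zero. Let
  $S\in H_k$ solve $D_aS=0$, and assume that not all values of $S$ lie
  in $W$. Then there is a $B\colon T\to\End_{\R}(\C^m)$ with $B|_W=0$
  such that $BS\notin D_aH_k$. For small $t\neq0$ the kernel of
  $(D+tB)_a$ on $H_k$ has smaller dimension than that of $D_a$.
\end{lem}

\begin{proof}
  Since the index is zero, the formal adjoint of $D_a$ has a solution
  $\eta\neq0$ in $H_k$. The function $\dphi\eta$ is a solution too.
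  Regard the pairs of Fourier coefficients of $S$ and $\eta$ as
  functions $\sigma,\kappa\colon T\to\R^{2m}\otimes\C$, which are real
  if $k=0$. Up to constant factors, real and imaginary part of the
  Hermitian product $\int_T\langle B\sigma,\kappa\rangle$ are the
  $L^2$-products of $BS$ with $\eta$ and $\dphi\eta$.

  The zeros of $\kappa$ are isolated, so there is a point $z$ with
  $\kappa(z)\neq0$ and $\sigma(z)\notin W_z\otimes\C$. Some complex
  endomorphism $B_0$ that annihilates $W_z$ satisfies
  $\langle B_0\sigma(z),\kappa(z)\rangle\neq0$. Then so does its real or
  its imaginary part. Extend this real endomorphism to a field that
  annihilates $W$, and multiply it by a bump function with small support
  about $z$. This yields $B$. The last claim holds because $B$ induces a
  non-zero map from the kernel to the cokernel.
\end{proof}

\begin{prop}\label{nonresonant}
  Let $D$ be elliptic and $K\geq2$. There are arbitrarily
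  $C^{\infty}$-small $B$ such that $D+B$ is elliptic with a frequency
  $a$ for which $(D+B)_a$ is invertible on $H_2,\ldots,H_K$.
\end{prop}

\begin{proof}
  Apply Lemma \ref{pairing} to $S_1$ and $W=0$. For the resulting $B$
  the derivative of $t\mapsto\Delta(a,D+tB)$ at $t=0$ is non-zero. So
  the frequency of $D+tB$ moves with non-zero speed. The numbers $a$ for
  which $\chi_a$ has order at most $K+1$ form a discrete set. We may
  therefore assume that
  \begin{equation}\label{order}
    \chi_a^k\neq\chi_a^{\pm1}\qquad\text{for }k=2,\ldots,K .
  \end{equation}

  Let $W$ be the image of $\Xi$. By (E2) and \eqref{floquet} this is a
  bundle of real $2$-planes over $T$. We claim that a non-zero solution
  $S\in H_k$ of $D_aS=0$, $2\leq k\leq K$, cannot take all its values in
  $W$. Otherwise choose a leaf on which $S$ does not vanish identically,
  and write $S=\Xi w$ there. The functions $w$ and $\rmd w$ are bounded,
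  and $\Xi w_x+\rmi\,\Xi w_y=0$ by \eqref{gauge}.

  If some $W_z$ is not a complex line, then $W\cap\rmi W=0$ near $z$. So
  $w$ is constant near $z$, and hence everywhere by unique continuation.
  If all $W_z$ are complex lines, then $w$ is constant by
  Lemma \ref{liouville} with $j=\Xi^{-1}\rmi\,\Xi$. In both cases the
  translates of $S=\Xi w$ by $\Lambda$ span a non-zero representation of
  $\Lambda$ whose characters are among $\chi_a^{\pm1}$. Since
  $S\in H_k$, they are also among $\chi_a^{\pm k}$. This contradicts
  \eqref{order} and proves the claim.

  If $D_a$ has a kernel on one of $H_2,\ldots,H_K$, then
  Lemma \ref{pairing} lowers its dimension by an arbitrarily small
  perturbation that annihilates $W$. Such a perturbation preserves $a$,
  $S_1$, and ellipticity, and it does not enlarge the other kernels.
  Finitely many steps complete the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

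\section{Circles of holomorphic tori\label{circles}}

\subsection{A solution of finite order\label{formal}}

Along the leaves of the foliation given by $a$, equation \eqref{graph}
reads $\FF(S,a)=0$, where
\[
\FF(S,a)=(\dbar+a\dphi)S+Q\big(z,S,(\partial+\bar a\dphi)S\big).
\]

\begin{lem}\label{series}
  Let $D$ be elliptic with frequency $a$, and let $D_a$ be invertible on
  $H_2,\ldots,H_K$. Then there are $S_k\in H_0\oplus\ldots\oplus H_k$
  and $a_k\in\C$ such that
  \[
  S(r)=\sum_{k=1}^Kr^kS_k,\qquad a(r)=a+\sum_{k=1}^{K-1}r^ka_k
  \]
  satisfy $\FF\big(S(r),a(r)\big)=O(r^{K+1})$ as $r\to0$, in every
  $C^l$-norm on $P$. Here $S_1$ is the function from
  Definition \ref{def:elliptic}.
\end{lem}

\begin{proof}
  Expand $\FF\big(S(r),a(r)\big)$ in powers of $r$. The coefficient of
  $r$ is $D_aS_1=0$. The linear part of $Q$ does not involve its last
  argument. So for $k\geq2$ the coefficient of $r^k$ has the form
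  \[
  D_aS_k+a_{k-1}\,\dphi S_1+G_k ,
  \]
  where $G_k$ depends only on $S_1,\ldots,S_{k-1}$ and
  $a_1,\ldots,a_{k-2}$. Each term of $G_k$ is a multilinear expression,
  with coefficients that depend only on $z$, in functions
  $S_{k_1},\ldots,S_{k_p}$ or their first derivatives, where
  $k_1+\ldots+k_p\leq k$. By induction, $G_k$ lies in
  $H_0\oplus\ldots\oplus H_k$.

  We solve for $S_k$ and $a_{k-1}$ in each summand separately. On $H_1$
  this is possible by (E3). On the other summands $D_a$ is invertible.
  The estimate follows from Taylor's theorem.
\end{proof}

\subsection{Closing the leaves\label{closing}}

\begin{prop}\label{family}
  Let $J\in\EE$ and $E_0>0$. Every neighbourhood of $J$ in $\JJ$
  contains a structure that has a smooth $S^1$-family of pairwise
  disjoint tori of some area $E\geq E_0$.
\end{prop}

\begin{proof}
  Fix $K\geq2$. It suffices to approximate $J$ in the $C^K$-norm. Let
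  $C$ be an elliptic torus of $J$. By Proposition \ref{nonresonant} and
  Lemma \ref{prescribe} we may assume that Lemma \ref{series} applies to
  $C$.

  {\bf Step 1:}
  The characters whose order is finite and exceeds a given number are
  dense among all unitary characters of $\Lambda$. For each small $r>0$
  choose $b=b(r)$ with $|b-a(r)|\leq r^{K+1}$ such that $\chi_b$ has a
  finite order $q$ with $q\int_C\omega\geq E_0$. Then
  \begin{equation}\label{error}
    \big\|\FF\big(S(r),b\big)\big\|_{C^K(P)}=O(r^{K+1}).
  \end{equation}
  The constant does not depend on $q$, because all norms are taken on
  the fixed manifold $P$.

  Consider the maps
  \[
  \Phi_r\colon P\to M,\qquad
  \Phi_r(z,\varphi)=\big(z,S(r)(z,\varphi)\big),
  \]
  and the dilations $\theta_r(z,s)=(z,s/r)$. As $r\to0$, the maps
  $\theta_r\circ\Phi_r$ converge smoothly to $(z,S_1)$, which is an
  embedding by (E2). So $\Phi_r$ is an embedding for small $r$.

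  {\bf Step 2:}
  Let $g=\omega(\,\cdot\,,J\,\cdot\,)$. For a symplectic $2$-plane
  $L\subset T_pM$ consider the scalar product
  $g|_L\oplus g|_{L^{\omega}}$, where $L^{\omega}$ is the symplectic
  complement. Polar decomposition of $\omega$ with respect to it gives a
  compatible complex structure $J_L$ on $T_pM$ that preserves $L$. It
  depends smoothly on $(p,L)$, and $J_L=J$ if $L$ is $J$-complex.

  For small $r$ the tangent planes of the images under $\Phi_r$ of the
  leaves given by $b$ are symplectic. Let $Y_r$ be the Cayley coordinate
  of the corresponding structures $J_L$. This is a field along $\Phi_r$.
  It is a fixed smooth function of $z$, of $S(r)$, and of the first
  derivatives of $S(r)$ along the leaves, and this function vanishes
  where \eqref{graph} holds. By Hadamard's lemma and \eqref{error},
  \[
  \|Y_r\|_{C^K(P)}=O(r^{K+1}).
  \]

  {\bf Step 3:}
  Near $C$ we identify the vector bundle in which the Cayley coordinate
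  lives with the pull-back of its restriction to $C$. The submanifolds
  $\theta_r\circ\Phi_r(P)$ have tubular neighbourhoods of a fixed size
  whose projections are bounded in $C^K$. Extend $Y_r$ constantly along
  the fibres, cut off, and pull back by $\theta_r$. The last operation
  multiplies the $C^K$-norm by at most a constant times $r^{-K}$. We
  obtain a smooth field on $M$ that extends $Y_r$ and has $C^K$-norm
  $O(r)$.

  Let $J_r$ be the structure with this Cayley coordinate. Then
  $J_r\to J$ in $C^K$, and the images of all leaves are
  $J_r$-holomorphic. They form an $S^1$-family of pairwise disjoint
  embedded tori in the class $q[C]$.
\end{proof}

A torus that moves in such a family is degenerate. This gives:

\begin{cor}\label{notopen}
  The structures with a degenerate torus are dense in $\EE$. In
  particular, neither the set of structures all of whose simple curves
  are regular nor the set of super-rigid structures has an interior
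  point in $\EE$.
\end{cor}

\subsection{Generic growth\label{growth}}

\begin{proof}[Proof of the Theorem]
  An embedded symplectic surface is holomorphic for some $J\in\JJ$. So
  Proposition \ref{open} shows that $\EE$ is open and non-empty, and it
  gives the statements about the closures.

  For $n=1,2,\ldots$ let $\EE_n$ be the set of all $J\in\EE$ such that
  $N_J(E)>nF(E)$ for some $E\geq n$. Any finite collection of
  non-degenerate tori persists under small changes of $J$, and the areas
  do not change. So $\EE_n$ is open.

  We show that $\EE_n$ is dense in $\EE$. By Proposition \ref{family}
  every non-empty open subset of $\EE$ contains a structure with
  infinitely many pairwise disjoint tori of one area $E\geq n$. Select
  finitely many of them, more than $nF(E)$ in number, and choose
  pairwise disjoint neighbourhoods. Repeated use of Lemma \ref{pairing}
  with $k=0$ and $W=0$ makes each of their normal operators invertible
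  by an arbitrarily small perturbation. By Lemma \ref{prescribe} these
  perturbations are realized by an arbitrarily $C^{\infty}$-small change
  of the structure that keeps the selected tori holomorphic. The new
  structure lies in $\EE_n$.

  The intersection of all $\EE_n$ is the required residual set.
\end{proof}

\subsection{Examples\label{examples}}

Let $M$ be simply connected of dimension at least $6$, and assume that
$c_1(M)$ is not a non-zero real multiple of $[\omega]$. Then there is an
integral homology class of degree two on which $c_1(M)$ vanishes and
$[\omega]$ is positive. By the Hurewicz theorem it is represented by a
map of a $2$-torus. By Gromov's $h$-principle for symplectic embeddings
of codimension at least $4$, see \cite[Theorem 12.1.1]{elmi02}, it is
represented by an embedded symplectic torus. So the Theorem applies.

A general quintic threefold contains smooth plane cubics. Its complex
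structure therefore lies in the $C^{\infty}$-closure of $\EE$. In
dimension $4$ the Theorem applies to every manifold that contains a
symplectic torus of square zero, for instance to all K\"ahler elliptic
surfaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The types of tori in dimension four\label{four}}

Throughout this section $m=1$.

\subsection{Signs\label{signs}}

For a character $\varepsilon\colon\Lambda\to\{\pm1\}$ let
$D^{\varepsilon}$ be the operator $D$ acting on functions with
$s(z+\lambda)=\varepsilon(\lambda)s(z)$. A non-zero element of its
kernel has no zeros, since it is a section of a line bundle of degree
zero and all zeros count positively.

The determinant line of a real Cauchy--Riemann operator is oriented by
deforming the operator to a complex linear one. If the operator is
invertible, the determinant line is canonically $\R$. Comparison of the
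two orientations defines the {\bf sign}. It is constant in continuous
families of invertible operators, where the complex structure of the
bundle may vary, and it is $+$ for complex linear operators.

\begin{thm}\label{types}
  Assume that the four operators $D^{\varepsilon}$ are invertible. Then
  exactly one of the following holds:
  \begin{itemize}
  \item $D$ is elliptic, and all four signs are $+$.
  \item $D_a$ is invertible on $H_1$ for all $a\in\C$, and exactly one
    of the four signs is $-$.
  \end{itemize}
  The types of tori that occur in dimension $4$ are precisely $(+,0)$,
  $(-,0)$, and $(+,1)$.
\end{thm}

The proof is given in Sections \ref{frames}--\ref{hyperbolic}.

\subsection{Frames\label{frames}}

A {\bf frame} for $D$ with {\bf holonomy}
$\rho\colon\Lambda\to\mathrm{SL}(2,\R)$ is a smooth family of
orientation preserving real isomorphisms $\Xi(z)\colon\R^2\to\C$,
$z\in\C$, such that $D(\Xi v)=0$ for all $v\in\R^2$ and
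$\Xi(z+\lambda)=\Xi(z)\rho(\lambda)$.

\begin{lem}\label{framesigns}
  Let $D$ have a frame with holonomy $\rho$.
  \begin{itemize}
  \item[(a)] If $\rho$ consists of rotations, not all equal to $\pm1$,
    then all $D^{\varepsilon}$ are invertible with sign $+$.
  \item[(b)] Let $\rho=\varepsilon_0\,\mathrm{diag}(\rme^h,\rme^{-h})$
    with a character $\varepsilon_0\colon\Lambda\to\{\pm1\}$ and a
    non-zero linear function $h\colon\C\to\R$. Then all
    $D^{\varepsilon}$ are invertible, and the sign is $-$ exactly for
    $\varepsilon=\varepsilon_0$.
  \end{itemize}
\end{lem}

\begin{proof}
  By \eqref{gauge}, the substitution $s=\Xi w$ identifies
  $2D^{\varepsilon}$ with the operator
  \[
  w\longmapsto w_x+jw_y,\qquad j=\Xi^{-1}\rmi\,\Xi,
  \]
  on functions with
  $w(z+\lambda)=\varepsilon(\lambda)\rho(\lambda)^{-1}w(z)$. Here $j$ is
  a positively oriented complex structure on the flat bundle over $T$
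  defined by $\varepsilon\rho$.

  Let $j$ be any such complex structure, and let $w$ be in the kernel.
  Since $\det\rho=1$, the form $\det(w,\rmd w)$ descends to $T$. By
  Stokes's theorem the integral of $\det(w_x,w_y)=\det(w_x,jw_x)$ over
  $T$ vanishes, so $w$ is constant. Thus the kernel consists of the
  vectors fixed by $\varepsilon\rho$. It is trivial in both (a) and (b).
  The space of all $j$ is connected, so the sign depends only on
  $\varepsilon\rho$.

  In case (a) take for $j$ the standard complex structure. Then the
  operator is complex linear.

  In case (b) compare with
  \[
  D_hs=\dbar s-(\dbar h)\,\bar s ,
  \]
  which has the frame $\mathrm{diag}(\rme^h,\rme^{-h})$. The sign of
  $D^{\varepsilon}$ is that of $D_h^{\varepsilon\varepsilon_0}$. Replace
  $h$ by $th$ and let $t$ decrease from $1$ to $0$. If
  $\varepsilon\neq\varepsilon_0$, the operators stay invertible up to
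  and including $t=0$, so the sign is $+$. If
  $\varepsilon=\varepsilon_0$, they are invertible for $t>0$, and at
  $t=0$ kernel and cokernel consist of the constants. The sign is then
  that of the real determinant of $s\mapsto-(\dbar h)\bar s$ on $\C$,
  which is negative.
\end{proof}

\subsection{The elliptic case\label{ellipticcase}}

\begin{lem}\label{automatic}
  Assume that $\chi_a$ is not real and that $D_aS_1=0$ for some non-zero
  $S_1\in H_1$. Then $D$ is elliptic with frequency $a$, and all
  $D^{\varepsilon}$ are invertible with sign $+$.
\end{lem}

\begin{proof}
  Since $\chi_a$ is not real, a leaf meets each circle
  $\{z\}\times\R/2\pi\Z$ in two distinct points that are not antipodal.
  So an element of $H_1$ that vanishes on one leaf is zero.

  We first prove that $S_1$ has no zeros. Let $\sigma_{\delta}$ be the
  area form on $\C$ with density $(|s|^2+\delta^2)^{-1}$, $\delta>0$. It
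  is exact, so
  \[
  \int_PS_1^*\sigma_{\delta}\wedge
  \big(\rmd\varphi-2\re(\bar a\,\rmd z)\big)=0 .
  \]
  In terms of the derivatives along the leaves this means
  \[
  \int_P\frac{|(\partial+\bar a\dphi)S_1|^2}{|S_1|^2+\delta^2}
  =\int_P\frac{|(\dbar+a\dphi)S_1|^2}{|S_1|^2+\delta^2}.
  \]
  The right hand side is bounded independently of $\delta$, because
  $(\dbar+a\dphi)S_1=-AS_1$. Hence the leafwise derivative of $S_1$,
  divided by $|S_1|$, is square integrable on $P$.

  Suppose that $S_1$ has a zero. On its leaf this zero is isolated and
  of positive degree, so it persists on all nearby leaves. Near an
  isolated zero of non-zero degree of a function $s$ of two variables,
  the integral of $|\rmd s|^2/|s|^2$ diverges. This contradicts Fubini's
  theorem.

  So all $\Xi(z)$ in \eqref{floquet} are invertible, which is (E2).
  After composition with a reflection, if necessary, $\Xi$ is a frame as
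  in Lemma \ref{framesigns}(a). This gives the claim about the
  $D^{\varepsilon}$. In particular, $D$ is invertible.

  Let $(S,\delta)\in H_1\times\C$ satisfy $D_aS+\delta\,\dphi S_1=0$.
  Choose a linear function $\ell\colon\C\to\R$ with $\dbar\ell=\delta$.
  On a leaf, $S+\ell\,\dphi S_1$ is annihilated by $D$. It equals
  $\Xi w$ with $w=\ell v+\beta$, where $v\neq0$ and where $\beta$ and
  $\rmd\beta$ are bounded. By \eqref{gauge} and Lemma \ref{liouville},
  $w$ is constant. So $\delta=0$, and $S$ is a real combination of $S_1$
  and $\dphi S_1$. This proves (E1). It also shows that the map in (E3),
  which has index $2$, has a $2$-dimensional kernel. So that map is
  onto.
\end{proof}

\subsection{The remaining case\label{hyperbolic}}

If $\chi_a=\varepsilon$ is real, then $D_a$ has a kernel on $H_1$ if and
only if $D^{\varepsilon}$ has one. In one direction, restrict to the
leaves. In the other, send $s$ to
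$s(z)\cos\big(\varphi-2\re(\bar az)\big)$.

\begin{proof}[Proof of Theorem \ref{types}]
  If $D_a$ has a kernel on $H_1$ for some $a$, then $\chi_a$ is not
  real, and Lemma \ref{automatic} gives the first alternative. Assume
  from now on that there is no such $a$.

  Let $G$ be the set of all $\tau\in\C$ such that $(D+\tau)_a$ is
  invertible on $H_1$ for every $a$. If $\chi_a=\chi_{a'}$, the volume
  preserving shear
  $(z,\varphi)\mapsto\big(z,\varphi+2\re(\overline{(a'-a)}\,z)\big)$ of
  $P$ conjugates the two operators. So $a$ may be restricted to a
  compact set, and $G$ is open. Let $U$ be the component of $G$ that
  contains $0$. The four signs of $D+\tau$ are constant on $U$. It
  therefore suffices to find one $\tau_*\in U$ for which $D+\tau_*$ has
  a frame as in Lemma \ref{framesigns}(b).

  {\bf Step 1:} \emph{$U\neq\C$.}
  Write $Ds=\dbar s+\alpha s+\beta\bar s$. For $f\in C^0(T,\C)$ set
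  $g_f=\alpha+\beta\rme^{\bar f-f}$, and let $\tau_f$ be minus the mean
  value of $g_f$. Let $\Psi(f)$ be the solution with mean value zero of
  $\dbar\Psi(f)=-g_f-\tau_f$. The functions $g_f$ are uniformly bounded.
  So $\Psi$ is a continuous self-map of $C^0(T,\C)$ with relatively
  compact image. By Schauder's theorem it has a fixed point $f$, which
  is smooth by elliptic regularity. Then $(D+\tau_f)\rme^f=0$, so
  $\tau_f\notin G$.

  {\bf Step 2:} \emph{$U$ is convex.}
  Write $\tau=\tau_1+\rmi\tau_2$ and $a=a_1+\rmi a_2$. On $H_1$ we have
  \[
  (D+\tau)_a=D+(\tau_1+a_1I)+\rmi\,(\tau_2+a_2I).
  \]
  With respect to $I$ this is a holomorphic family in the two variables
  $\tau_k+a_kI$. So the $L^2$-operator norm of the inverse is
  plurisubharmonic. Its maximum over all $a$ is a continuous
  plurisubharmonic function $\nu$ that depends only on the real parts
  $\tau_1,\tau_2$. Hence $\nu$ is locally convex on $U$.

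  If $\tau'\in\partial U$, then some $(D+\tau')_a$ has a kernel, which
  gives $\nu(\tau)\geq|\tau-\tau'|^{-1}$. So the sublevel sets of $\nu$
  are closed in $\C$ and locally convex. By the Tietze--Nakajima theorem
  their components are convex. The set $U$ is the increasing union of
  the components that contain $0$.

  {\bf Step 3:} \emph{Two solutions.}
  For each $\tau\in\partial U$ one of the operators
  $(D+\tau)^{\varepsilon}$ has a kernel. Otherwise $D+\tau$ would be
  elliptic by Lemma \ref{automatic}. By Section \ref{stability} a
  neighbourhood of $\tau$ would then miss $G$.

  By Steps 1 and 2 the set $\partial U$ is non-empty and has no isolated
  points. Take $\tau\in\partial U$ and a sequence in
  $\partial U\setminus\{\tau\}$ that tends to $\tau$. Along a
  subsequence the kernels occur for one character $\varepsilon_0$, and
  normalized kernel elements converge smoothly to a non-zero element $s$
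  of the kernel of $(D+\tau)^{\varepsilon_0}$. The function $s$ has no
  zeros. So we find $\tau'\in\partial U\setminus\{\tau\}$ and $s'$ in
  the kernel of $(D+\tau')^{\varepsilon_0}$ with $|s'/s-1|<1$.

  Let $\tau_*=(\tau+\tau')/2$, and let $h\colon\C\to\R$ be the linear
  function with $\dbar h=(\tau'-\tau)/2$. Then $D+\tau_*$ annihilates
  \[
  s_+=\rme^hs'\qquad\text{and}\qquad s_-=\rme^{-h}s .
  \]

  {\bf Step 4:} \emph{The values of $s_+$ and $s_-$ are linearly
  independent over $\R$ at every point.}
  Write $q=s_+/s_-=\rme^{p+\rmi\psi}$ with $|\psi|<\pi/2$. The function
  $\psi$ and the closed form $\rmd p$ descend to $T$. The equations for
  $s_{\pm}$ give
  \[
  s_-\,\dbar q=\beta\,(q-\bar q)\,\overline{s_-},
  \]
  so $|\dbar(p+\rmi\psi)|\leq c\,|\psi|$ for a constant $c$. It follows
  that
  \[
  \rmd p\wedge\rmd\psi\geq
  \big(\tfrac12|\rmd\psi|^2-c'\psi^2\big)\,\rmd x\wedge\rmd y
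  \]
  for a constant $c'$. For $\delta>0$ the form
  $(\psi^2+\delta^2)^{-1}\rmd p\wedge\rmd\psi$ is exact on $T$.
  Therefore
  \[
  \int_T\big|\rmd\operatorname{arsinh}(\psi/\delta)\big|^2
  =\int_T\frac{|\rmd\psi|^2}{\psi^2+\delta^2}
  \]
  stays bounded as $\delta\to0$. By the Poincar\'e inequality $\psi$
  does not take both signs.

  Suppose that $\psi(z_0)=0$. Then $q(z_0)$ is real, so
  $s_+-q(z_0)s_-$ is a solution with a zero at $z_0$. It does not vanish
  identically, because $q$ is unbounded. So the zero has positive
  degree, and $\psi$ takes both signs near $z_0$. This contradiction
  shows that $\psi$ has no zeros, which proves the claim.

  {\bf Step 5:} \emph{Conclusion.}
  For one choice of sign, $(s_+,\pm s_-)$ is a frame for $D+\tau_*$ with
  holonomy $\varepsilon_0\,\mathrm{diag}(\rme^h,\rme^{-h})$. By Step 2
  the point $\tau_*$ lies in the closure of $U$. By
  Lemma \ref{framesigns}(b) all $(D+\tau_*)^{\varepsilon}$ are
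  invertible, so $\tau_*\notin\partial U$ by Step 3. Hence
  $\tau_*\in U$, and exactly one of the four signs of $D$ is $-$.

  It remains to realize the three types. The operator $\dbar+c$ with
  generic $c$ has type $(+,0)$. The operator $D_h^{\varepsilon_0}$ from
  the proof of Lemma \ref{framesigns} has type $(-,0)$ if
  $\varepsilon_0$ is trivial, and type $(+,1)$ otherwise. All three act
  on topologically trivial line bundles. By Lemma \ref{prescribe} they
  occur as normal operators of tori.
\end{proof}

\subsection{The product of a torus and a sphere\label{product}}

\begin{cor}
  Let $J_0$ be a product K\"ahler structure on $T^2\times S^2$. There is
  a neighbourhood of $J_0$ in $\JJ$ in which $\EE$ is open and dense. In
  particular, for every $F$ a generic structure $J$ near $J_0$ satisfies
  $\limsup_{E\to\infty}N_J(E)/F(E)=\infty$.
\end{cor}

\begin{proof}
  The only stable $J_0$-holomorphic maps of genus one in the class
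  $[T^2\times\{*\}]$ are the tori $T^2\times\{p\}$. Their normal
  operator is $\dbar$, and its three non-trivial twists are invertible
  with sign $+$. By Gromov compactness, for $J$ near $J_0$ every stable
  $J$-holomorphic map of genus one in this class is an embedded torus
  that is $C^{\infty}$-close to one of these. So its three non-trivial
  twists are invertible with sign $+$ as well.

  For a dense set of $J$ all these tori are non-degenerate. Their signed
  count is the Gromov--Witten invariant of the class. The obstruction
  bundle for $J_0$ is $TS^2$, so this invariant is $2$, cf.\
  \cite{mcd97}. Hence one of the tori has type $(+,0)$, and it is
  elliptic by Theorem \ref{types}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
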